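\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ii}{{\mathrm i}}

\title{A Short Proof of the Freeness of Discrete Baker--Akhiezer Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Mironov and Nakayashiki that the
discrete Baker--Akhiezer module of a $g$-dimensional principally polarized
Abelian variety with non-singular theta divisor is free of rank $g!$.
The proof consists of one Koszul complex and a count of dimensions, and makes
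no use of differential operators. It works for all sufficiently small
non-zero steps, and it also gives their theorems on rational varieties.
\end{abstract}

\section{Introduction}

In this paper we prove that the discrete Baker--Akhiezer (DBA) modules of
Mironov and Nakayashiki \cite{MN} are free, using nothing deeper than the
cohomology of line bundles on Abelian varieties and projective spaces.

Let us begin with the origin of the question. Commuting difference operators
in one variable are obtained from algebraic curves by the constructions of
Krichever \cite{Kr}, Mumford \cite{Mum1} and Krichever--Novikov \cite{KrN}.
In several variables one looks for a free module of finite rank over the ring
of operators on which the affine ring of a variety acts. A choice of basis
then turns this action into commuting operators with matrix coefficients.
For differential operators this method is due to Nakayashiki \cite{N1,N2},
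who proved that the Baker--Akhiezer (BA) module of a principally polarized
Abelian variety with non-singular theta divisor is free of rank $g!$.
Melnik and Mironov \cite{MM} found free BA modules on two kinds of rational
varieties.

In \cite{MN} these modules are discretized with steps $h=(h_1,\dots,h_g)$,
and the resulting modules are shown to be free for uncountably many $h$.
The proof there has two stages. The freeness of the graded BA module is taken
from \cite{N1,MM}. It is then carried from $h=0$ to other values of $h$ by
avoiding the zeros of countably many determinants.

Neither stage is necessary. The operators $1,T_1,\dots,T_g$, where $T_i$ is
the $i$-th shift, multiply the numerators of elements of the module by
\begin{equation}\label{sections}
 \theta(z),\quad \theta(z-h_1e_1),\quad\dots,\quad\theta(z-h_ge_g).
\end{equation}
Unlike the derivatives of $\theta$, these are sections of line bundles on the
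Abelian variety itself. If they have no common zero, their Koszul complex is
exact, and it tells how many new generators are needed for each order of the
pole. The shifts of these generators span the space of elements with poles of
order at most $m$, and their number equals its dimension. Hence there are no
relations. We need no Fourier--Mukai transform, no associated graded module
and no sheaves on the theta divisor. The smoothness of the divisor serves only
to show that the functions (\ref{sections}) have no common zero for small $h$.

The ingredients have the following sources. The use of a Koszul complex and
vanishing of cohomology to study products of sections is the method of
Castelnuovo and Mumford \cite{Mum4}, and the principle that vanishing of
intermediate cohomology gives freeness goes back to Horrocks \cite{Ho}.
For differential operators, Rothstein \cite[\S10]{R1}, \cite[Theorem 3.3]{R2}
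extended Nakayashiki's theorem to general criteria of freeness, working with
the associated graded module. Cho, Mironov and Nakayashiki \cite{CMN} studied
BA modules on intersections of shifted theta divisors, starting from the
theorem of \cite{N1}. They use the same vanishing theorem as we do, and they
also deduce freeness from generation by comparing dimensions. What is added
here is the observation that the discrete problem is solved directly by the
Koszul complex of (\ref{sections}), and that the rational cases reduce to the
same lemma when the gluing parameter is set to zero.

The plan is the following. Section 2 contains the definitions and the
statements. They are proved in section 3; the Abelian case takes only
subsections 3.1 and 3.2. Section 4 describes the resulting operators.

\section{Free DBA-modules}

In this section we recall the modules of \cite{MN} and state the theorems.

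\subsection{DBA-modules on Abelian varieties}

Let $\tau$ be a symmetric $g\times g$ matrix with positive definite imaginary
part, $\Pi=\Z^g+\tau\Z^g$ and $X=\C^g/\Pi$. For $m\in\Z$ and $y\in\C^g$ let
$\LL(m,y)$ be the line bundle on $X$ whose sections satisfy
$$
 G(z+p+\tau q)=\exp\left(-\pi\ii m\,{}^tq\tau q
 -2\pi\ii\,{}^tq(mz+y)\right)G(z),\qquad p,q\in\Z^g.
$$
Then $\LL(m,y)\otimes\LL(m',y')=\LL(m+m',y+y')$. We use two classical facts
(see \cite[Chapter II, \S1]{Mum3} and \cite[\S\S8, 16]{Mum2}).
\vskip2mm
\noindent
{\bf A}. For $m\geq1$ a basis of $H^0(X,\LL(m,y))$ is formed by the $m^g$
functions
$$
 G_{m,a}(z,y)=\theta_{a/m,0}(mz+y,m\tau)
 =\sum_{k\in a+m\Z^g}e^{\pi\ii\,{}^tk\tau k/m+2\pi\ii\,{}^tk(z+y/m)},
$$
where $a\in\Z^g/m\Z^g$.
\vskip2mm
\noindent
{\bf B}. The group $H^q(X,\LL(m,y))$ vanishes if $m>0$ and $q\neq0$, if $m<0$
and $q\neq g$, and for all $q$ if $m=0$ and $y\notin\Pi$.
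\vskip2mm

Riemann's theta function is $\theta(z)=G_{1,0}(z,0)$, and $\Theta\subset X$ is
its divisor. Let $\K$ be the field of meromorphic functions of $x\in\C^g$.
For $c\in\C^g$ and $m\geq1$ put
$$
 F_{m,a}=\frac{G_{m,a}(z,c+x)}{\theta(z)^m},\qquad
 M_c(m)=\sum_a\K F_{m,a},\qquad M_c=\bigcup_m M_c(m).
$$
In accordance with {\bf B}, $M_c(m)=0$ for $m\leq0$. By {\bf A} we have
$\dim_\K M_c(m)=m^g$ for $m\geq0$.

Fix $h\in(\C^*)^g$ and let $e_1,\dots,e_g$ be the standard basis of $\C^g$.
The formula
$$
 T_iF(z,x)=\frac{\theta(z-h_ie_i)}{\theta(z)}F(z,x+h_ie_i)
$$
defines commuting invertible operators on meromorphic functions of $(z,x)$.
We also put $T_0=1$. Then $T_iM_c(m-1)\subset M_c(m)$ for $0\leq i\leq g$, see
(\ref{matrix}) below.

To $F\in M_c$ and $f\in\K$ one assigns the following functions of $n\in\Z^g$:
$$
 \hat F(n)=T_1^{n_1}\cdots T_g^{n_g}F,\qquad
 \hat f(n)=f(x_1+n_1h_1,\dots,x_g+n_gh_g).
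$$
They form the DBA-module $\hat M_c$ and the field $\hat\K$. The ring of
difference operators $\T_g=\hat\K[T_1,\dots,T_g]$ acts on $\hat M_c$, with
$T_i$ acting as the shift $n\mapsto n+e_i$. The maps $F\mapsto\hat F$ and
$f\mapsto\hat f$ are inverted by setting $n=0$, and
$\widehat{fF}=\hat f\hat F$, $\widehat{T_iF}=T_i\hat F$. So we identify
$\hat M_c$ with $M_c$, and $\T_g$ with the ring $\K[T_1,\dots,T_g]$ in which
$T_if(x)=f(x+h_ie_i)T_i$.

\begin{theorem}\label{th-1}
{\rm (i)} If the functions {\rm(\ref{sections})} have no common zero, then,
for every $c$, the $\T_g$-module $\hat M_c$ is free of rank $g!$.

\noindent
{\rm (ii)} If $\Theta$ is non-singular, this condition holds for all
sufficiently small $h\in(\C^*)^g$, and so for uncountably many $h$.
\end{theorem}

This contains Theorem 1 of \cite{MN}. Let $A$ be the affine ring of
$X\setminus\Theta$.

\begin{corollary}\label{cor-1}
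Under the condition of Theorem \ref{th-1} the ring $A$ embeds in
${\rm Mat}(g!,\T_g)$.
\end{corollary}

\subsection{DBA-modules on rational varieties}

Let $Y=\C P^1\times\C P^{g-1}$, with homogeneous coordinates $(z_1,z_2)$ and
$t=(t_1,\dots,t_g)$, and let $R_m$ be the space of forms of bidegree $(m,m)$.
The varieties $\Gamma$ and $\Omega$ of \cite{MM,MN} arise by gluing two
hypersurfaces of $Y$. We need only the restrictions of a form $G$ to these
hypersurfaces:
$$
\begin{array}{lll}
 \Gamma: & \rho_1G=G(1,0,t), & \rho_2G=G(0,1,\nu_1t_1,\dots,\nu_gt_g),\\[1mm]
 \Omega\ (g=2): & \rho_1G=G(1,0,t), & \rho_2G=G(t_1,t_2,0,1).
\end{array}
$$
For $\Gamma$ we have chosen linear coordinates in which the two glued fibres
lie over $(1,0)$ and $(0,1)$ and the gluing map is diagonal. Its eigenvalues
$\nu_k$ are assumed to be distinct and non-zero.

The space $U(u)=\{G\in R_1\mid\rho_1G=u\rho_2G\}$ has dimension $g$ and the
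basis
\begin{equation}\label{U}
\begin{array}{ll}
 \Gamma: & (u\nu_kz_1+z_2)t_k,\quad 1\leq k\leq g,\\[1mm]
 \Omega: & z_2t_1,\quad u^2z_1t_1+uz_1t_2+z_2t_2.
\end{array}
\end{equation}
Fix $\Lambda,c_0,\tilde c_i,h_i\in\C^*$, put $c_i=c_0e^{\tilde c_ih_i}$ for
$1\leq i\leq g$, and choose non-zero forms $f_i\in U(c_i)$, $0\leq i\leq g$.
The coefficient field is now $\K=\C(w)$, where
$w=\Lambda\exp(-\sum\tilde c_ix_i)$. The shift $x\mapsto x+h_ie_i$ multiplies
$w$ by $q_i=c_0/c_i$; we also put $q_0=1$. Let $M_\Lambda(m)$ consist of the
fractions $G/f_0^m$ such that
\begin{equation}\label{glue}
 G\in\K\otimes R_m,\qquad \rho_1G=wc_0^m\rho_2G,
\end{equation}
and let
$$
 T_i\,\frac{G(w)}{f_0^m}=\frac{f_i\,G(q_iw)}{f_0^{m+1}},\qquad 0\leq i\leq g.
$$
Then $T_0=1$, $M_\Lambda(0)=0$, and
$T_iM_\Lambda(m)\subset M_\Lambda(m+1)$ because $c_iq_i=c_0$. The DBA-module
$\hat M_\Lambda$ is obtained from $M_\Lambda=\bigcup M_\Lambda(m)$ as before,
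and is again identified with it.

Following \cite[\S3.2]{MN}, we let the forms depend on $h$ by
\begin{equation}\label{family}
 f_i=\Phi_i(\tilde c_ih_i),\qquad \Phi_i(s)\in U(c_0e^s),\qquad
 \Phi_i(0)=f_0,\qquad 1\leq i\leq g.
\end{equation}
Here the $\Phi_i$ are holomorphic near $s=0$ and in general position, in the
following sense. The forms $f_0,\Phi_1'(0),\dots,\Phi_g'(0)$ are linearly
independent; for $\Gamma$ all coefficients of $\rho_1f_0$ are non-zero; for
$\Omega$ we have $f_0(0,1,0,1)\neq0$. In \cite{MN} the field $\K$ and the
dependence on $h$ are written out for $\Gamma$ only, and we take them to be
the same for $\Omega$.

\begin{theorem}\label{th-2}
The following holds for both $\Gamma$ and $\Omega$.

\noindent
{\rm (i)} The $\T_g$-module $\hat M_\Lambda$ is free with a basis of $g$
elements of $\hat M_\Lambda(1)$ if and only if $f_0,\dots,f_g$ have no common
zero on $Y$.

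\noindent
{\rm (ii)} For the forms {\rm(\ref{family})} this condition holds for all
sufficiently small $h\in(\C^*)^g$.
\end{theorem}

This contains Theorems 2 and 3 of \cite{MN}. Here the ring $A$ of functions
with poles only on $(f_0=0)$ consists of the fractions $G/f_0^m$ with
$G\in R_m$ and $\rho_1G=c_0^m\rho_2G$.

\begin{corollary}\label{cor-2}
Under the condition of Theorem \ref{th-2} the ring $A$ embeds in
${\rm Mat}(g,\T_g)$.
\end{corollary}

\section{Proofs}

Both theorems follow from the same two lemmas.

\subsection{Two lemmas}

Let $M$ be a $\T_g$-module which is the union of $\K$-subspaces $M(m)$ of
finite dimensions $d_m$, with $d_m=0$ for $m\leq0$. Suppose that
$$
 N(m):=\sum_{i=0}^gT_iM(m-1)\subset M(m).
$$
Since the shifts are automorphisms of $\K$, $N(m)$ is a $\K$-subspace.
Define integers $r_m$ by
\begin{equation}\label{r}
 \sum_m r_m\xi^m=(1-\xi)^{g+1}\sum_m d_m\xi^m,
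\end{equation}
that is, $r_m=\sum_k(-1)^k\binom{g+1}{k}d_{m-k}$.

\begin{lemma}\label{count}
Suppose that $\dim_\K N(m)\geq d_m-r_m$ for all $m\geq1$. For each $m$ choose
elements $\varphi_{mj}\in M(m)$, $1\leq j\leq r_m$, which span $M(m)/N(m)$.
Then $M$ is a free $\T_g$-module with the basis $\{\varphi_{mj}\}$.
\end{lemma}
{\it Proof.}
By induction on $m$, the space $M(m)$ is spanned over $\K$ by the family
$$
 T_1^{\alpha_1}\cdots T_g^{\alpha_g}\varphi_{kj},\qquad
 \alpha\in\Z_{\geq0}^g,\quad |\alpha|+k\leq m.
$$
This family has $\sum_{k\leq m}r_k\binom{m-k+g}{g}$ members. This is the
coefficient of $\xi^m$ in $(1-\xi)^{-g-1}\sum r_k\xi^k$, which is $d_m$.
So the family is a basis of $M(m)$ for every $m$. $\Box$
\vskip2mm

The second lemma is the standard Koszul argument. We write $h^0=\dim H^0$.

\begin{lemma}\label{koszul}
Let $\FF,\LL_0,\dots,\LL_g$ be line bundles on a compact complex manifold, and
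let $s_i\in H^0(\LL_i)$ have no common zero. For $I\subset\{0,\dots,g\}$ put
$\FF_I=\FF\otimes\bigotimes_{i\in I}\LL_i^{-1}$. If $H^q(\FF_I)=0$ for all $I$
and all $0<q<g$, then the codimension of $\sum_i s_iH^0(\FF_{\{i\}})$ in
$H^0(\FF)$ is
$$
 \sum_I(-1)^{|I|}h^0(\FF_I).
$$
\end{lemma}
{\it Proof.}
Put $\EE_k=\bigoplus_{|I|=k}\FF_I$ and consider the Koszul complex
$$
 0\to\EE_{g+1}\to\cdots\to\EE_1\to\EE_0\to0,
$$
whose differential is the contraction with $(s_0,\dots,s_g)$. It is exact,
since near each point one of the $s_i$ is invertible. Let $\ZZ_k$ be the image
of $\EE_{k+1}$ in $\EE_k$, so that $\ZZ_k=0$ for $k>g$. The exact sequences
$$
 0\to\ZZ_{k+1}\to\EE_{k+1}\to\ZZ_k\to0
$$
and the assumption give, for $k\geq1$, injections
$$
 H^1(\ZZ_{k+1})\hookrightarrow H^2(\ZZ_{k+2})\hookrightarrow\cdots
 \hookrightarrow H^g(\ZZ_{k+g})=0.
$$
Hence $H^0(\EE_{k+1})\to H^0(\ZZ_k)$ is onto for $k\geq1$. This means that
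$$
 0\to H^0(\EE_{g+1})\to\cdots\to H^0(\EE_1)\to H^0(\EE_0)
$$
is exact, so the last map has cokernel of dimension
$\sum_k(-1)^kh^0(\EE_k)$. $\Box$

\subsection{Proof of Theorem \ref{th-1}}

(i) We apply Lemma \ref{count} to $M_c$, for which $d_m=m^g$ when $m\geq0$.
Its hypothesis is trivial for $m=1$, so let $m\geq2$. Put $\delta_0=0$ and
$\delta_i=h_ie_i$. Then $s_i=\theta(z-\delta_i)$ is a section of
$\LL_i=\LL(1,-\delta_i)$, and by {\bf A}
\begin{equation}\label{matrix}
 s_i(z)\,G_{m-1,b}(z,y+\delta_i)=\sum_aC_{ib,a}(y)\,G_{m,a}(z,y).
\end{equation}
The function $C_{ib,a}(y)$ is entire, because up to an exponential factor it
is a Fourier coefficient in $z$ of the left hand side. Setting $y=c+x$ and
dividing by $\theta^m$ we get $T_iF_{m-1,b}=\sum_aC_{ib,a}(c+x)F_{m,a}$.
Thus $\dim_\K N(m)$ is the rank of the matrix $C(c+x)$ over $\K$. It is at
least the rank of the numerical matrix $C(y)$ at any point $y$.

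Choose $y$ so that $y_I=y+\sum_{i\in I}\delta_i\notin\Pi$ for all
$I\subset\{0,\dots,g\}$, and take $\FF=\LL(m,y)$. Then
$\FF_I=\LL(m-|I|,y_I)$. By {\bf A} and {\bf B} these bundles satisfy the
assumption of Lemma \ref{koszul}, and $h^0(\FF_I)=d_{m-|I|}$. The left hand
sides of (\ref{matrix}) span $\sum_is_iH^0(\FF_{\{i\}})$, which therefore has
codimension $r_m$. So $C(y)$ has rank $d_m-r_m$, and $M_c$ is free by
Lemma \ref{count}.

Dividing (\ref{r}) by $1-\xi$ we find, for every $l\geq g$,
$$
 r_1+\cdots+r_l=\sum_{k=0}^g(-1)^k\binom gk(l-k)^g=g!,
$$
since the middle expression is the $g$-th difference of $l^g$. Hence $r_m=0$
for $m>g$, and the rank is $g!$.
\vskip2mm

(ii) Let $Q\subset\C^g$ be a compact set which maps onto $X$. As $h\to0$,
$$
 |\theta(z)|+\sum_{i=1}^g
 \left|\frac{\theta(z-h_ie_i)-\theta(z)}{h_i}\right|
 \longrightarrow
 |\theta(z)|+\sum_{i=1}^g\left|\frac{\partial\theta}{\partial z_i}(z)\right|
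$$
uniformly on $Q$. If $\Theta$ is non-singular, the limit has a positive
minimum on $Q$. So for small $h$ the left hand side has no zero on $Q$, and
the functions (\ref{sections}) have no common zero. $\Box$
\vskip2mm

The theorem is proved. We add two remarks which are not used elsewhere.
\vskip2mm

\noindent{\bf Remark 1.}
If $X$ is simple, the condition in (i) holds for uncountably many $h$ even
when $\Theta$ is singular. Indeed, the Zariski closure of the image of
$\C e_i$ is a non-zero Abelian subvariety, so it is $X$. Hence for any point
$p$ the zeros of $h_i\mapsto\theta(p-h_ie_i)$ are isolated. We can therefore
choose $h_1,\dots,h_g$ in turn, each outside a countable set, so that $s_i$
vanishes identically on no component of $\{s_0=\dots=s_{i-1}=0\}$. The
dimension drops at each step, and after $g$ steps the set is empty.
\vskip2mm

\noindent{\bf Remark 2.}
It is also shown in \cite{MN} that a basis of the graded BA module gives a
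basis of the DBA-module. This can be recovered as follows. Put
$\nabla_i=\partial_{x_i}-\partial_{z_i}\log\theta$. Suppose that for each
$m\leq g$ we are given $r_m$ elements, independent of $h$, which span $M_c(m)$
modulo $M_c(m-1)+\sum_i\nabla_iM_c(m-1)$. The space $N(m)$ is spanned by the
$F_{m-1,b}$ and the $h_i^{-1}(T_i-1)F_{m-1,b}$. The coordinates of the latter
are entire in $(x,h)$, and at $h=0$ they are those of $\nabla_iF_{m-1,b}$.
A minor which is non-zero at $(x,0)$ is non-zero at $(x,h)$ for small $h$.
So for small $h$ the given elements span $M_c(m)/N(m)$ for each $m\leq g$, and
they form a free basis by Lemma \ref{count}.

\subsection{Proof of Theorem \ref{th-2}}

(i) The role of the point $y$ is now played by $w=0$, which is fixed by all
the shifts. The map $\rho_1$ sends $R_m$ onto the space of forms of degree $m$
in $t$, with kernel
$$
 V_m=z_2H^0(Y,\OO(m-1,m)).
$$
So the linear system (\ref{glue}) has maximal rank at $w=0$. By Cramer's rule
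its solutions over $\K$ have a basis $\{G_{m,a}(w)\}$ which is regular at
$w=0$ and becomes there a basis of $V_m$. Therefore, as in \cite{MM},
$$
 d_m=m\binom{m+g-1}{g-1}=g\binom{m+g-1}{g},\qquad
 \sum_md_m\xi^m=\frac{g\xi}{(1-\xi)^{g+1}}.
$$
Thus $r_1=g$ and all other $r_m$ vanish.

Suppose that $f_0,\dots,f_g$ have no common zero. The space $f_0^mN(m)$ is
spanned by the forms $f_iG_{m-1,b}(q_iw)$. Setting $w=0$ cannot increase their
rank, so
$$
 \dim_\K N(m)\geq\dim_\C\sum_if_iV_{m-1}.
$$
By the cohomology of projective spaces and the K\"unneth formula, the bundle
$\OO(k-1,k)$ has only $H^0$ if $k>0$, no cohomology if $k=0$, and at most
$H^g$ if $k<0$. Lemma \ref{koszul} with $\FF=\OO(m-1,m)$, $\LL_i=\OO(1,1)$ and
$s_i=f_i$ shows that the right hand side is $d_m-r_m$. Lemma \ref{count} now
gives the required basis.

Conversely, let $\varphi_1,\dots,\varphi_g\in M_\Lambda(1)$ be a free basis.
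The $g(g+1)=d_2$ elements $T_i\varphi_j$, $0\leq i\leq g$, are independent, so
they span $M_\Lambda(2)$. If $P$ were a common zero of the $f_i$, every
solution of (\ref{glue}) with $m=2$ would vanish at $P$. But for non-constant
$u\in\K$ one of the forms (\ref{U}) is non-zero at $P$. The product of two
such forms, with $u=c_0^2w^2$ and $u=w^{-1}$, is a solution which does not
vanish at $P$.
\vskip2mm

(ii) We have $(f_i-f_0)/(\tilde c_ih_i)\to\Phi_i'(0)$ as $h\to0$. Since $Y$ is
compact, it is enough to show that $f_0,\Phi_1'(0),\dots,\Phi_g'(0)$ have no
common zero. For $\Gamma$ this is Lemma 4 of \cite{MM}; we give the
computation in both cases.

Differentiating $\rho_1\Phi_i=c_0e^s\rho_2\Phi_i$ we see that these $g+1$
independent forms lie in
$$
 W=\{G\in R_1\mid\rho_1G-c_0\rho_2G\in\C\,\rho_1f_0\}.
$$
As $\dim W\leq\dim U(c_0)+1=g+1$, they span $W$. The space $W$ contains
$U(c_0)$, so we need only a form $E\in W$ which is non-zero at the common
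zeros of the forms (\ref{U}) with $u=c_0$.

For $\Gamma$ these zeros are $([1,-c_0\nu_k],[e_k])$, $1\leq k\leq g$. We take
$E=z_1\,\rho_1f_0$, for which $\rho_1E=\rho_1f_0$ and $\rho_2E=0$. Its values
at these points are the coefficients of $\rho_1f_0$, which are non-zero.

For $\Omega$ the zeros are $([1,0],[1,-c_0])$ and $([1,-c_0],[0,1])$. We take
$E=z_1(2c_0t_1+t_2)$, whose values there are $c_0$ and $1$. It lies in $W$
because
$$
 \rho_1E-c_0\rho_2E=c_0t_1+t_2,\qquad
 \rho_1f_0=c_0f_0(0,1,0,1)\,(c_0t_1+t_2).\qquad\Box
$$

\section{Commuting difference operators}

In this section we deduce the corollaries, in the same way as in
\cite{N1,MN}, and compare the theorems with the examples of \cite{MN}.

Let $\Psi$ be the column formed by the basis $\{\varphi_{mj}\}$, and let
$\lambda\in A$ have a pole of order at most $p$. Multiplication by $\lambda$
commutes with $\T_g$ and maps $M(m)$ to $M(m+p)$. The latter is seen as in
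(\ref{matrix}) in the Abelian case, and from (\ref{glue}) in the rational
cases. So there is exactly one matrix $D(\lambda)$ over $\T_g$ with
$D(\lambda)\Psi=\lambda\Psi$. From $D(\lambda)D(\mu)\Psi=\lambda\mu\Psi$ and
uniqueness we get
$$
 D(\lambda)D(\mu)=D(\lambda\mu)=D(\mu)D(\lambda).
$$
The map $D$ is additive, and $D(\lambda)=0$ implies $\lambda=0$. This proves
Corollaries \ref{cor-1} and \ref{cor-2}. By the proof of Lemma \ref{count},
the entry of $D(\lambda)$ in the row of $\varphi_{mj}$ and the column of
$\varphi_{kl}$ has order at most $p+m-k$.
\vskip2mm

\noindent{\bf Example 1.}
On Abelian varieties of dimension $2$, $3$, $4$ the numbers $(r_1,\dots,r_g)$
are $(1,1)$, $(1,4,1)$, $(1,11,11,1)$. For $g=p=2$ the entries of the first
row of $D(\lambda)$ have orders at most $2,1$, and those of the second row at
most $3,2$. This is the shape of the operators computed in
\cite[\S\S4.2, 4.3]{MN}.
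\vskip2mm

\noindent{\bf Example 2.}
On $\Omega$ take $(c_0,c_1,c_2)=(1,2,-1)$ and
\begin{eqnarray*}
 f_0&=&z_1t_1+z_1t_2+z_2t_2,\\
 f_1&=&4z_1t_1+2z_1t_2+z_2t_2+\gamma z_2t_1,\\
 f_2&=&z_1t_1-z_1t_2+z_2t_2.
\end{eqnarray*}
The only common zero of $f_0$ and $f_2$ is $([0,1],[1,0])$, where
$f_1=\gamma$. By Theorem \ref{th-2} the module has a free basis of two
elements of $\hat M_\Lambda(1)$ exactly when $\gamma\neq0$. So an assumption
of general position is needed for $\Omega$ as well. The forms in \S4.4 of the
arXiv version of \cite{MN} are printed with $\gamma=0$, apparently a misprint
for $\gamma=1$.

\end{document}
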